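\documentclass[pra,amsfonts,amsmath,onecolumn,notitlepage]{revtex4-2}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Counting Statistics of Many-Particle Quantum Walks on Many Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the joint counting statistics of non-interacting bosons in $k$ output modes of a linear network is from thermal, when $k$ grows with the system size. We resum the correlation functions of all orders and obtain bounds whose constants depend neither on the number of modes nor on the number of particles. At unit filling, and if no single particle is likely to reach the detectors, the two-mode correlation function alone fixes the total variation distance up to a constant factor. After $n$ steps of a quantum walk, the counts in $k$ adjacent modes are thermal up to $k\sim n/\ln^2 n$, with an error of exact order $(k/n)\ln(n/k)$. The quantum state of the same modes is thermal if and only if $k=o(n^{3/5})$.
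\end{abstract}

\maketitle

\section{Introduction}

In a quantum walk \cite{Aharonov,Ambainis} of several identical particles, many-particle interference leaves the mean densities unchanged but shapes the correlations between detectors. Mayer, Tichy, Mintert, Konrad and Buchleitner \cite{Mayer} derived the number correlation functions of every order for an arbitrary linear network. They evaluated the counting statistics of one and two modes for up to eight bosons, and noted that the single-mode distribution becomes exponential for many particles. Their two-mode correlation function has since become a benchmark for boson samplers \cite{Walschaers}. The joint statistics of \emph{many} modes is much less accessible. For $k$ modes and $N$ bosons, Gurvits' exact algorithm takes time $N^{O(k)}$ \cite{AA}.

The thermal limit is an instance of the quantum central limit theorem \cite{CH}. That theorem has been proved for lattice dynamics \cite{Cramer} and for partially distinguishable bosons \cite{Robbio}, and its optimal rates are known \cite{Becker,Beigi}. These results concern a fixed number of modes. Approximations on many modes rely on particle loss. A thermal approximation holds when $o(\sqrt N)$ particles survive \cite{GarciaPatron}. For a constant loss rate and Haar-random networks, low-order correlations determine the output distribution \cite{Lim,Angrisani}, which near unit filling no longer depends on the network \cite{Angrisani}. Sharp limits on the size of a thermal subsystem were recently found for a nearly free fermion chain, in the long-time average \cite{Shiraishi}. For fermions, however, Fock states are Gaussian from the start.

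Here we treat bosons in a given network, without loss and without any average. Theorem~\ref{thm:state} is a central limit theorem for the reduced state whose constants are independent of $k$. Theorem~\ref{thm:count}, our main result, shows that the two-mode correlation function of Ref.~\cite{Mayer} controls the entire counting statistics. At unit filling, both have matching lower bounds. Theorem~\ref{thm:walk} evaluates them for the beam splitter array. It extends the thermal law for the counts from a fixed number of modes to nearly the width of the light cone, and shows that the state ceases to be thermal much earlier.

\section{Framework}

We send $N$ bosons into $N$ distinct input modes of a network with unitary matrix $W$, and leave the other inputs empty. The output annihilation operators are $b_i=\sum_jW_{ji}a_j$. We observe a set $A$ of $k$ outputs. Let $V$ be the $N\times k$ block of $W$ that connects the occupied inputs to $A$, and put
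\begin{equation}
\Gamma=V^\dagger V,\qquad \epsilon_j=\sum_{i\in A}|V_{ji}|^2,\qquad \epsilon=\max_j\epsilon_j .
\end{equation}
Thus $\Gamma_{il}=\langle b_i^\dagger b_l\rangle$, $0\le\Gamma\le1$, and $\epsilon_j$ is the probability that particle $j$ alone would reach $A$.

Let $\rho$ be the reduced state of $A$. Let $\sigma$ be the Gaussian state obtained when each occupied input is replaced by a thermal state with mean occupation one. Their counting statistics are $P(\m)=\langle\m|\rho|\m\rangle$ and $Q(\m)=\langle\m|\sigma|\m\rangle$. We speak of \emph{unit filling} if every input with a nonzero amplitude into $A$ is occupied. Then $\Gamma=1$, and $Q(\m)=\prod_i2^{-m_i-1}$ describes independent geometric counts.

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, and $\asymp$ means equality up to such constants. We set $\tau=2^{-1/2}$. The operator, Frobenius and trace (or $\ell^1$) norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$, and $|M|_4^4=\sum_{\alpha\beta}|M_{\alpha\beta}|^4$.

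A standard Gaussian vector $u$, real or complex, has density proportional to $e^{-|u|^2}$. In any dimension it satisfies
\begin{align}
\ln\E\, e^{\Phi(u)}&\le\E\sup_h\big[\Phi(u+h)-|h|^2\big],\label{transport}\\
\E|\Phi-\E\Phi|^r&\le C\,\E|\nabla\Phi|^r\qquad(r=2,4).\label{poincare}
\end{align}
The first is the dual form of Talagrand's transport inequality \cite{T2}. The second is the Gaussian Poincar\'e inequality in $L^r$, for Lipschitz $\Phi$ \cite{Pisier}.

Finally, let $M[\m,\m']$ be the matrix in which row $\alpha$ of $M$ is repeated $m_\alpha$ times and column $\beta$ is repeated $m'_\beta$ times. The number $\per M[\m,\m]/\m!$ is the expectation of $M^{\otimes|\m|}$ in a Fock state, so its modulus is at most $\|M\|^{|\m|}$. MacMahon's master theorem \cite{MacMahon} states that, for small $x$,
\begin{equation}
\sum_\m x^\m\,\frac{\per M[\m,\m]}{\m!}=\frac1{\det(1-\operatorname{diag}(x)M)} .\label{macmahon}
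\end{equation}

\section{Many-particle observables}

\subsection{Resummation of all correlation functions}

For $y,z\in\mathbb C^k$ and a state $\omega$ of $A$, define
\[
E(y,z)=e^{y^T\Gamma z}\,e^{y\cdot b^\dagger}e^{-z\cdot b},\qquad F_\omega(y,z)=\tr\omega E(y,z).
\]
The function $F_\omega$ generates all normally ordered correlation functions, including those of Ref.~\cite{Mayer}, and is normalized so that $F_\sigma=1$. Since $\langle1|e^{\alpha a^\dagger}e^{-\beta a}|1\rangle=1-\alpha\beta$,
\begin{equation}
F_\rho(y,z)=\prod_{j=1}^Nf\big((\bar Vy)_j(Vz)_j\big),\qquad f(x)=(1-x)e^x=\sum_{m\ge0}\frac{1-m}{m!}x^m .\label{product}
\end{equation}
As $m-1\le(4/3)^m$ for all integers $m\ge2$, we have
\begin{equation}
|f(x)|\le1+\kappa(|x|)\le e^{4|x|/3},\qquad \kappa(x)=\sum_{m\ge2}\frac{m-1}{m!}x^m .\label{growth}
\end{equation}
Both of our upper bounds rest on the inequality $4\tau/3<0.943<1$.

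A passive transformation of $A$ makes $\Gamma=\operatorname{diag}(\nu_i)$; none is needed at unit filling. Modes with $\nu_i=0$ are empty in both $\rho$ and $\sigma$, and we drop them. Put $s=(\Gamma+\Gamma^2)^{1/2}$ and $\langle X,Y\rangle=\tr(\sigma^{1/2}X^\dagger\sigma^{1/2}Y)$. For one mode, $E(y,z)^\dagger=E(-\bar z,-\bar y)$ and $\sigma^{-1/2}b\,\sigma^{1/2}=\sqrt{\nu/(1+\nu)}\,b$. Wick's theorem gives $\tr\sigma E(y,z)E(y',z')=e^{-\nu yz'-(1+\nu)zy'}$. Hence
\begin{equation}
\langle E(y,z),E(y',z')\rangle=\exp(y^\dagger sy'+z^\dagger sz').
\end{equation}
The Taylor coefficients $E_{\m\m'}$ of $E$ are therefore orthogonal, with squared norms $s^{\m+\m'}/(\m!\,\m'!)$. The operators $\sigma^{1/4}E_{\m\m'}\sigma^{1/4}$ are complete among Hilbert--Schmidt operators. Indeed, on each diagonal of the number-basis matrix this is the density of polynomials for an exponentially decaying weight.

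Write $\tilde F_\omega(y,z)=F_\omega(s^{-1/2}y,s^{-1/2}z)$. Parseval's identity now reads
\begin{equation}
\tr\big(\sigma^{-1/2}\omega\,\sigma^{-1/2}\omega'\big)=\E\,\overline{\tilde F_\omega(y,z)}\,\tilde F_{\omega'}(y,z),\label{parseval}
\end{equation}
with independent standard complex Gaussian vectors $y,z$. It holds for states of finite quantum $\chi^2$ divergence \cite{chi},
\[
\chi^2(\omega)=\|\sigma^{-1/4}(\omega-\sigma)\sigma^{-1/4}\|_F^2=\E|\tilde F_\omega|^2-1 .
\]
This includes $\rho$, which contains at most $N$ particles. By H\"older's inequality, $\|\omega-\sigma\|_1\le\chi(\omega)$. Equation~(\ref{parseval}) collects the correlations of all orders into a single Gaussian integral. It is a bosonic counterpart of the Hermite expansion used for the classical central limit theorem in $\chi^2$ distance \cite{BCG}. Related expansions of the counts appear in Refs.~\cite{Lim,Angrisani}.

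Our lower bounds come from the quartic term of $\tilde F_\omega$. Let $\rho_{\rm d}$ be the diagonal part of $\rho$ in the number basis.

\begin{lemma}\label{lem:lower}
Assume unit filling and let $\omega=\rho$ or $\rho_{\rm d}$. Let $\zeta$ be the Gaussian $L^2$ norm of the quartic part of $\tilde F_\omega$. For $0<\eta\le1$ put $\chi_\eta^2=\E|\tilde F_\omega(\sqrt\eta\,y,\sqrt\eta\,z)|^2-1$. Then $\|\omega-\sigma\|_1\ge c\,\eta^4\zeta^2/\chi_\eta$.
\end{lemma}

\begin{proof}
Mix each mode with a thermal mode of mean occupation one, at transmissivity $\eta$. This channel fixes $\sigma$, rescales the arguments of $F_\omega$ by $\sqrt\eta$, and increases neither the trace distance nor $\chi$ \cite{chi}. It thus suffices to prove the case $\eta=1$ for any state of finite $\chi$ that commutes with the total particle number.

Consider the span of the $E_{\m\m'}$ with $|\m|=|\m'|=2$. Let $Z$ be its element with $\langle Z,Y\rangle=\tr\omega Y$ for all $Y$ in the span. Then $Z$ is Hermitian, $\tr\sigma Z=0$, and $\tr\omega Z=\langle Z,Z\rangle=\zeta^2$. It conserves the particle number, so it commutes with $\sigma$.

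The operator $Z$ is a Wick-ordered quartic polynomial whose symmetrized coefficient tensor has Euclidean norm $\asymp\zeta$. By Wick's theorem, $\tr\sigma Z^4$ is a sum of boundedly many contractions of four such tensors, with bounded weights and without self-contractions. Repeated use of the Cauchy--Schwarz inequality bounds each contraction by the product of the four norms. Hence $\tr\sigma Z^4\le C\zeta^4$.

Let $\phi(x)$ be $x$ clipped to $[-1,1]$, so that $|x-\phi(x)|\le x^2$. For $t>0$,
\[
\|\omega-\sigma\|_1\ge\tr[(\omega-\sigma)\phi(tZ)]\ge t\zeta^2-t^2\chi\,(\tr\sigma Z^4)^{1/2}\ge(t-Ct^2\chi)\zeta^2 .
\]
Take $t=1/(2C\chi)$.
\end{proof}

\subsection{The reduced state}

Define
\begin{equation}
H=Vs^{-1}V^\dagger,\qquad \Delta^2=\sum_{j,j'}|H_{jj'}|^4 .
\end{equation}

\begin{theorem}\label{thm:state}
For every network and every set $A$,
\begin{equation}
\ln(1+\Delta^2)\le\ln\big(1+\chi^2(\rho)\big)\le C\Delta^2 .\label{chistate}
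\end{equation}
In particular, $\|P-Q\|_1\le\|\rho-\sigma\|_1\le C\min(1,\Delta)$. At unit filling, $\|\rho-\sigma\|_1\asymp\min(1,\Delta)$.
\end{theorem}

\begin{proof}
Put $\alpha=\bar Vs^{-1/2}y$, $\beta=Vs^{-1/2}z$ and $w_j=(\alpha_j,\beta_j)\in\mathbb C^2$. The vectors $\alpha$ and $\beta$ are independent, with covariances $\bar H$ and $H$. Moreover $\|H\|=\max_i\sqrt{\nu_i/(1+\nu_i)}\le\tau$. The quartic part of $\tilde F_\rho$ is $-\Xi/2$, where $\Xi=\sum_j(\alpha_j\beta_j)^2$. Wick's theorem gives $\E|\Xi|^2=4\Delta^2$. Thus $\zeta=\Delta$, which proves the left inequality in (\ref{chistate}).

For $w=(\alpha,\beta)\in\mathbb C^2$ let
\[
\psi(w)=\ln|f(\alpha\beta)|^2,\qquad \psi_4(w)=-\operatorname{Re}(\alpha\beta)^2,\qquad\psi_6(w)=-\tfrac23\operatorname{Re}(\alpha\beta)^3 .
\]
We claim that, for all $w,h\in\mathbb C^2\simeq\mathbb R^4$,
\begin{equation}
\psi(w+h)-\psi_4(w)-\psi_6(w)-\nabla\psi_4(w)\cdot h\le1.4\,|h|^2+C|w|^8 .\label{pointwise}
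\end{equation}
Near the origin $\psi$ is real analytic and equals $\psi_4+\psi_6+O(|w|^8)$. For $|w|,|h|\le\delta$, Taylor's formula therefore bounds the left side by $C(|w|^8+|w|^5|h|+\delta^2|h|^2)$. This proves (\ref{pointwise}) in that region, for a small fixed $\delta$.

For arbitrary $w$ and $h$, Eq.~(\ref{growth}) gives $\psi(w+h)\le\frac43|w+h|^2$. The left side is then at most $1.35|h|^2+C_1(|w|^2+|w|^6)$. Choose $\delta'\le\delta$ with $C_1(\delta'^2+\delta'^6)\le0.05\,\delta^2$. If $|w|\ge\delta'$, the last term is at most $C|w|^8$. If $|w|<\delta'$ and $|h|>\delta$, it is at most $0.05|h|^2$. This covers all cases.

Now apply (\ref{transport}) to $1+\chi^2(\rho)=\E\exp\sum_j\psi(w_j)$. A shift $h$ of $(y,z)$ shifts the $w_j$ by vectors $h_j$ with $\sum_j|h_j|^2\le\tau|h|^2$, and $1.4\,\tau<0.99$. Also $\sum_j\psi_4(w_j)=-\operatorname{Re}\Xi$, and $\psi_4(w_j)$ and $\psi_6(w_j)$ have mean zero. Summing (\ref{pointwise}) over $j$ and maximizing over $h$, we obtain
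\[
\ln(1+\chi^2(\rho))\le25\,\E|\nabla\operatorname{Re}\Xi|^2+C\sum_j\E|w_j|^8 .
\]
Since $\Xi$ is holomorphic and homogeneous of degree four, $\E|\nabla\operatorname{Re}\Xi|^2=4\E|\Xi|^2=16\Delta^2$. Finally, $\sum_j\E|w_j|^8=120\sum_jH_{jj}^4\le120\Delta^2$. This proves (\ref{chistate}) and the upper bounds.

The same argument applies to $\eta H$ and gives $\ln(1+\chi_\eta^2)\le C\eta^4\Delta^2$. Lemma~\ref{lem:lower} with $\eta^2=\min(1,1/\Delta)$ yields the lower bound.
\end{proof}

\section{Counting statistics}

\subsection{Single-mode statistics}

For a single mode $i$ with mean occupation $\nu$, the law $Q$ is geometric, and Theorem~\ref{thm:state} becomes
\begin{equation}
\sum_{m\ge0}\Big|P(m)-\frac{\nu^m}{(1+\nu)^{m+1}}\Big|\le\frac{C}{\nu(1+\nu)}\sum_j|V_{ji}|^4 .
\end{equation}
This quantifies the exponential law of Ref.~\cite{Mayer} for any network. At unit filling the bound is attained up to a constant, because $\rho$ and $\sigma$ are diagonal.

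\subsection{Multi-mode statistics}

For many modes, $\Delta$ also measures coherences that particle counters do not see, and the counting statistics can be much closer to thermal than the state. We assume unit filling from now on. The two-mode correlation function of Ref.~\cite{Mayer}, which can be read off from (\ref{product}), is then
\begin{equation}
\langle b_i^\dagger b_l^\dagger b_ib_l\rangle=1+\delta_{il}-2J_{il},\qquad J_{il}=\sum_j|V_{ji}|^2|V_{jl}|^2 .\label{twomode}
\end{equation}
Its thermal value is $1+\delta_{il}$. We measure the deviation by $D=\|J\|_F$.

\begin{theorem}\label{thm:count}
There is an absolute constant $c_0>0$ such that, for every network at unit filling with $\epsilon\le c_0/\ln(2k)$,
\begin{equation}
\|P-Q\|_1\asymp\min(1,D),\qquad \ln\sum_\m\frac{P(\m)^2}{Q(\m)}\le CD^2 .
\end{equation}
\end{theorem}

We first write the divergence as a series of permanents. For $\|M\|<1$ define
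\begin{equation}
\Psi(M)=\sum_\m\frac{\per M[\m,\m]}{\m!}\prod_\alpha(1-m_\alpha).
\end{equation}
Let $U=\operatorname{diag}(e^{i\theta_i})$ have independent uniform phases. The state $\rho_{\rm d}$ is the average of the phase-shifted states, whose generating functions are $F_\rho(\bar Uy,Uz)$. This average is an orthogonal projection for the inner product (\ref{parseval}). We expand (\ref{product}) and apply Wick's theorem to $y$ and $z$ separately. With $K=\eta\tau VUV^\dagger$, this gives, for $\omega=\rho_{\rm d}$,
\begin{equation}
1+\chi_\eta^2=\E_\theta\sum_{|\m|=|\m'|}\frac{|\per K[\m,\m']|^2}{\m!\,\m'!}\prod_j(1-m_j)(1-m_j')=\E_\theta\Psi(M),\label{reduction}
\end{equation}
where
\begin{equation}
M=\begin{pmatrix}0&K\\K^\dagger&0\end{pmatrix}=\cV T\cV^\dagger,\qquad \cV=V\oplus V,\qquad T=\eta\tau\begin{pmatrix}0&U\\U^\dagger&0\end{pmatrix}.\label{double}
\end{equation}
The matrix $M$ has zero diagonal, and $\|T\|\le\tau$. The rows $v_\alpha$ of $\cV$ satisfy $|v_\alpha|^2\le\epsilon$ and $\sum_\alpha v_\alpha^\dagger v_\alpha=1$. At $\eta=1$, the left side of (\ref{reduction}) is $\sum P^2/Q$.

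The idea is to realize the weights $1-m$ as the moments of a random complex number, so that (\ref{macmahon}) turns $\Psi$ into an average of inverse determinants. Such averages obey the following bound, a second-order concentration estimate in the spirit of Ref.~\cite{BCG2}.

\begin{lemma}\label{lem:det}
Let $X=\operatorname{diag}(X_\gamma)$ have independent entries on the unit circle, each with mean zero and with density at least $1/(4\pi)$. There is an absolute constant $c_1>0$ such that every matrix $M$ with zero diagonal and $\|M\|\le c_1$ satisfies
\[
\E|\det(1-XM)|^{-1}\le\exp\big(C|M|_4^4\big).
\]
\end{lemma}

\begin{proof}
By the quantile transform, each $X_\gamma$ is an $8$-Lipschitz function of a real standard Gaussian variable. Put $\mu=\|M\|$, $L=-\ln\det(1-XM)$ and $G=M(1-XM)^{-1}$. On the whole polydisc $|X_\gamma|\le1$ we have $\|G\|\le2\mu$ and
\[
\partial_\gamma L=G_{\gamma\gamma},\qquad\partial_\gamma G_{\alpha\beta}=G_{\alpha\gamma}G_{\gamma\beta}.
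\]
The matrix $\Pi_{\alpha\beta}=|G_{\alpha\beta}|^2$ and the Hessian of $L$ have absolute row and column sums at most $4\mu^2$. Hence both have norm at most $4\mu^2$. We first estimate
\[
a=\sum_\gamma\E|G_{\gamma\gamma}|^2,\qquad b=\E|G|_4^4 .
\]

Let $G^\circ$ be $G$ with $X_\gamma$ set to zero. The resolvent identity gives $G_{\gamma\beta}=G^\circ_{\gamma\beta}(1+X_\gamma G_{\gamma\gamma})$, and $\E X_\gamma G^\circ_{\gamma\beta}=0$ by independence. Therefore
\begin{equation}
|\E X_\gamma G_{\gamma\beta}|\le2\,\E|G_{\gamma\gamma}G_{\gamma\beta}| .\label{cavity}
\end{equation}
Since $G=M+MXG$, it follows that $\|\E G-M\|_F^2\le16\mu^4a$. The entries of $\E G-M$ have modulus at most $3\mu$.

As a function of the Gaussian variables, $G_{\alpha\beta}$ has squared gradient at most $64(\Pi^2)_{\alpha\beta}$. Moreover $\tr\Pi^2\le|G|_4^4$ and $\|\Pi^2\|_F^2\le16\mu^4|G|_4^4$. We apply (\ref{poincare}) with $r=2$ to the diagonal entries and with $r=4$ to all entries. As $M_{\gamma\gamma}=0$, this gives
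\[
a\le16\mu^4a+Cb,\qquad b\le C\big(|M|_4^4+\mu^6a+\mu^4b\big).
\]
For small $c_1$ we conclude that $a\le C|M|_4^4$.

Next replace $M$ by $tM$, with $0<t\le1$. Then $t\,\partial_tL=\sum_\gamma X_\gamma G_{\gamma\gamma}$. By (\ref{cavity}) and the bound on $a$, its mean has modulus at most $Ct^4|M|_4^4$. Integration over $t$ gives $|\E L|\le C|M|_4^4$.

Finally, by Taylor's formula in the polydisc, a shift $h$ of the Gaussian variables raises $\operatorname{Re}L$ by at most $8|h|(\sum_\gamma|G_{\gamma\gamma}|^2)^{1/2}+128\mu^2|h|^2$. For $128\mu^2\le1/2$, Eq.~(\ref{transport}) gives $\ln\E e^{\operatorname{Re}L}\le|\E L|+32a$.
\end{proof}

The matrix (\ref{double}) is too large in norm for Lemma~\ref{lem:det}. We reduce its norm by keeping a sparse random set of indices, and treat separately the few indices that spoil this reduction.

\begin{lemma}\label{lem:psi}
If $\epsilon\le c_0/\ln(2k)$ with $c_0$ small enough, the matrix (\ref{double}) satisfies
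\[
|\Psi(M)|\le\exp\big(C|M|_4^4+Cke^{-c/\epsilon}\big),
\]
where $c$ and $C$ do not depend on $c_0$.
\end{lemma}

\begin{proof}
Fix an absolute constant $p>0$ so small that $12\sqrt p\le c_1$ and
\[
\tau':=\frac{\tau}{1-12\sqrt p}\quad\text{satisfies}\quad\tfrac43\tau'\le0.95 .
\]

\emph{Step 1: thinning.} Let the random set $S$ contain each index independently with probability $p$. Put $w(0)=1$ and $w(m)=(1-m)/p$ for $m\ge1$. Then $\Psi(M)=\E_S\Psi_S$, where
\[
\Psi_S=\sum_{\operatorname{supp}\m\subset S}\frac{\per M[\m,\m]}{\m!}\prod_\alpha w(m_\alpha).
\]

\emph{Step 2: splitting $S$.} Call a set $S'$ good if $\sum_{\alpha\in S'}v_\alpha^\dagger v_\alpha\le2p$. The matrix Chernoff bound \cite{Tropp} applies to independent positive $2k\times2k$ matrices of norm at most $\epsilon$ whose sum has mean $p\cdot1$. It gives
\[
\Pr(S\text{ not good})\le2k(e/4)^{p/\epsilon}\le2ke^{-p/(3\epsilon)}\le\tfrac12 .
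\]
Consider the indicator vectors of the symmetric differences $S\triangle S'$, with $S'$ good. Let $r=r(S)$ be the shortest vector in their convex hull. Talagrand's convex distance inequality \cite{Talagrand} states that $\E e^{|r|^2/4}\le1/\Pr(S\text{ good})$.

Put $R=\{\alpha\in S:r_\alpha>1/2\}$ and $S_0=S\setminus R$. Then $|R|\le4|r|^2$. The vector $r$ is the mean indicator of $S\triangle S'$ for some random good set $S'$, and each $\alpha\in S_0$ lies in $S'$ with probability at least $1/2$. Hence
\begin{equation}
\sum_{\alpha\in S_0}v_\alpha^\dagger v_\alpha\le4p\quad\text{for every }S,\qquad \E e^{|R|/16}\le\exp(Cke^{-c/\epsilon}).\label{split}
\end{equation}

\emph{Step 3: the indices in $S_0$.} Let $\lambda=3/\sqrt p$. For $\alpha\in S_0$ let $X_\alpha=e^{i\varphi_\alpha}$ be independent, with density
\[
\frac1{2\pi}\Big[1+2\sum_{m\ge2}w(m)\lambda^{-m}\cos m\varphi\Big].
\]
This is at least $1/(4\pi)$, because $\sum_{m\ge2}|w(m)|\lambda^{-m}=(3-\sqrt p)^{-2}\le1/4$. By construction, $\E(\lambda X_\alpha)^m=w(m)$ for all $m\ge0$.

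We may thus replace $w(m_\alpha)$ by $(\lambda X_\alpha)^{m_\alpha}$ for $\alpha\in S_0$, and average over $X$. The series still converges absolutely: after the rows and columns in $S_0$ are multiplied by $\sqrt\lambda$, the norm of $M$ is at most $\tau(1+12\sqrt p)<1$.

Put $B=\lambda\sum_{\alpha\in S_0}X_\alpha v_\alpha^\dagger v_\alpha$ and $T'=T(1-BT)^{-1}$. Then $\|B\|\le12\sqrt p$ and $\|T'\|\le\tau'$. For small variables $x_\alpha$, $\alpha\in R$,
\[
\det\Big(1-BT-\sum_{\alpha\in R}x_\alpha v_\alpha^\dagger v_\alpha T\Big)=\det(1-BT)\,\det\Big(1-\sum_{\alpha\in R}x_\alpha v_\alpha^\dagger v_\alpha T'\Big).
\]
We invert both sides, use (\ref{macmahon}) and $\det(1-YZ)=\det(1-ZY)$, and compare coefficients in $x$. The result is
\begin{equation}
\Psi_S=\E_X\Big[\frac1{\det(1-BT)}\sum_{\operatorname{supp}\m\subset R}\frac{\per(\cV T'\cV^\dagger)[\m,\m]}{\m!}\prod_\alpha w(m_\alpha)\Big].\label{factor}
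\end{equation}
The permanent here is the expectation of $T'^{\otimes|\m|}$ in a symmetrized product of the vectors $v_\alpha^\dagger$. Its modulus is therefore at most
\[
\tau'^{|\m|}\per(\cV\cV^\dagger)[\m,\m]=\E_u\prod_\alpha(\tau'|v_\alpha u|^2)^{m_\alpha},
\]
where $u$ is standard Gaussian in $\mathbb C^{2k}$. The sum in (\ref{factor}) is thus bounded, uniformly in $X$, by
\[
Y(S)=\E_u\prod_{\alpha\in R}(1+\kappa_\alpha/p),\qquad\kappa_\alpha=\kappa(\tau'|v_\alpha u|^2).
\]
Furthermore, $\det(1-BT)=\det(1-X\lambda M_0)$, where $M_0$ is the principal submatrix of $M$ on $S_0$. By (\ref{split}), $\|\lambda M_0\|\le12\sqrt p$. Lemma~\ref{lem:det} gives
\begin{equation}
|\Psi(M)|\le\exp(C|M|_4^4)\;\E_SY(S).\label{almost}
\end{equation}

\emph{Step 4: the indices in $R$.} Let $q=1+p/100$ and $q'=q/(q-1)$. Fix $\delta>0$ with $q'\kappa(\delta^2)/p\le1/16$. Call $\alpha$ large if $|v_\alpha u|>\delta$. The indices in $R$ that are not large contribute at most $e^{|R|/(16q')}$ to the product in $Y(S)$. For the large ones, we extend the product from $R$ to $S$. H\"older's inequality in $(S,u)$ gives
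\[
\E_SY(S)\le\big(\E e^{|R|/16}\big)^{1/q'}\Big(\E_u\prod_{\alpha\text{ large}}\big[1-p+p(1+\kappa_\alpha/p)^q\big]\Big)^{1/q}.
\]
By Bernoulli's inequality and (\ref{growth}), each bracket is at most
\[
(1+\kappa_\alpha)(1+\kappa_\alpha/p)^{q-1}\le(1+\kappa_\alpha)^{1.01}\le\exp(0.96\,|v_\alpha u|^2).
\]
For complex numbers $x$ and $h$,
\[
0.96\,|x+h|^2\,\mathbf 1_{|x+h|>\delta}\le|h|^2+10^4|x|^2\,\mathbf 1_{|x|>\delta/100}.
\]
Indeed, the first term on the right suffices if $|x|\le|x+h|/100$, and the second suffices otherwise. Since $\sum_\alpha|v_\alpha h|^2=|h|^2$ for $h\in\mathbb C^{2k}$, Eq.~(\ref{transport}) bounds the logarithm of the average over $u$ by
\[
10^4\sum_\alpha\E\big[|v_\alpha u|^2\,\mathbf 1_{|v_\alpha u|>\delta/100}\big]\le C\sum_\alpha|v_\alpha|^2e^{-c/\epsilon}=2Cke^{-c/\epsilon}.
\]
Together with (\ref{split}) and (\ref{almost}), this proves the lemma.
\end{proof}

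\begin{proof}[Proof of Theorem~\ref{thm:count}]
It remains to average over the phases in (\ref{reduction}). By cyclicity of the trace,
\[
D^2=\sum_{j,j'}\Big(\sum_i|V_{ji}|^2|V_{j'i}|^2\Big)^2 .
\]
Put $\Phi(\theta)=|K|_4^2$, so that $|M|_4^4=2\Phi^2$. The inequality $\E|\sum_ix_ie^{i\theta_i}|^4\le2(\sum_i|x_i|^2)^2$ gives $\E\Phi^2\le2\eta^4D^2$.

Since $|K_{jj'}|\le\epsilon$ and $\|K(\theta)-K(\theta')\|_F\le|\theta-\theta'|$, the function $\Phi$ is $2\epsilon$-Lipschitz. Write the phases as Lipschitz functions of Gaussian variables. A shift $h$ of these changes $\Phi^2$ into at most $2\Phi^2+C\epsilon^2|h|^2$. For small $c_0$, Eq.~(\ref{transport}) then gives $\ln\E e^{C\Phi^2}\le2C\,\E\Phi^2$. Lemma~\ref{lem:psi} yields
\[
\ln(1+\chi_\eta^2)\le C\eta^4D^2+Cke^{-c/\epsilon}.
\]
The terms $j=j'$ in $D^2$ show that $D\ge\epsilon^2/k$. For small $c_0$ we therefore have
\[
ke^{-c/\epsilon}\le k^{-2}e^{-c/(2\epsilon)}\le C\epsilon^4/k^2\le C\min(1,D^2).
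\]
Setting $\eta=1$ proves both upper bounds.

The quartic part of $\tilde F_{\rho_{\rm d}}$ is $-\sum_{i<l}J_{il}\,y_iy_lz_iz_l-\frac14\sum_iJ_{ii}\,y_i^2z_i^2$, so $\zeta^2\ge D^2/4$. For $\eta^2=\min(1,1/D)$ we have just shown that $\chi_\eta\le C\min(1,D)$. Lemma~\ref{lem:lower} gives the lower bound.
\end{proof}

As an example, take any unbiased $N$-port, $|W_{ji}|^2=1/N$, with one boson per input. Then $D=\epsilon=k/N$. Any $k\le cN/\ln N$ outputs therefore satisfy $\|P-Q\|_1\asymp k/N$, whatever the phases of $W$. On the other hand, $\Delta^2\ge\sum_jH_{jj}^4=k^4/(4N^3)$, so their state is not thermal once $k$ reaches the order $N^{3/4}$.

\subsection{The beam splitter array}

We now turn to the walk of Ref.~\cite{Mayer}. It consists of $n$ staggered rows of beam splitters $2^{-1/2}\left(\begin{smallmatrix}1&i\\i&1\end{smallmatrix}\right)$. Let $A$ be a block of $k$ adjacent outputs. We assume that its backward light cone, which spans at most $k+2n$ inputs, does not meet the boundary and carries one boson per input.

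\begin{theorem}\label{thm:walk}
The following hold for all sufficiently large $n$.

(a) For $1\le k\le cn/\ln^2n$,
\[
\|P-Q\|_1\asymp\frac kn\ln\frac nk .
\]
If instead $k/n\to\infty$, then $\|P-Q\|_1\to2$.

(b) For $k\ge Cn^{1/3}$,
\[
\|\rho-\sigma\|_1\asymp\min\big(1,\,k^{5/4}n^{-3/4}\big),
\]
and the upper bound holds for all $k$. Thus $\|\rho-\sigma\|_1\to0$ as $n\to\infty$ if and only if $k=o(n^{3/5})$.
\end{theorem}

\begin{proof}
We need to estimate $\epsilon$, $D$ and $\Delta$, which are single-particle quantities. Until the last paragraph, let $k\le n$.

\emph{Upper bounds.} Label a mode by the position $x$ of the beam splitter it enters next and by its port, left or right. Each step changes $x$ by $\pm1$. In momentum space it acts as
\[
\frac1{\sqrt2}\begin{pmatrix}ie^{-i\theta}&e^{-i\theta}\\e^{i\theta}&ie^{i\theta}\end{pmatrix}.
\]
The eigenvalues are $ie^{\pm i\Omega}$, with $\cos\Omega=\cos\theta/\sqrt2$. They never coincide, so the spectral projectors are smooth. We have
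\[
\Omega'=\frac{\sin\theta}{(1+\sin^2\theta)^{1/2}},\qquad\Omega''=\frac{\cos\theta}{(1+\sin^2\theta)^{3/2}} .
\]
The speed is maximal, equal to $1/\sqrt2$, at $\theta=\pm\pi/2$. Let $d_{ji}=\big||x_i-x_j|-n/\sqrt2\big|$ be the distance from the wave front. The amplitude $W_{ji}$ vanishes for $|x_i-x_j|>n$, and the usual stationary phase analysis \cite{Ambainis} gives
\begin{equation}
|W_{ji}|^2\le Cn^{-1/2}(n^{1/3}+d_{ji})^{-1/2}.\label{dispersive}
\end{equation}
In detail, $W_{ji}$ is a sum of two integrals with smooth amplitudes and phases $(x_i-x_j)\theta\pm n\Omega$. Within distance $c\sqrt{d_{ji}/n}$ of $\pm\pi/2$, the first derivative of the phase has modulus at least $d_{ji}/2$. Elsewhere, the second derivative has modulus at least $c\sqrt{nd_{ji}}$. Van der Corput's lemma \cite{Stein} gives $|W_{ji}|\le C/d_{ji}+C(nd_{ji})^{-1/4}$. Since the zeros of $\Omega''$ are simple, it also gives $|W_{ji}|\le Cn^{-1/3}$. These two bounds imply (\ref{dispersive}).

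Fix $i_0\in A$ and write $d_j=d_{ji_0}$. Summing (\ref{dispersive}) gives
\[
\epsilon_j\le\frac{Ck}{\sqrt{n(k+d_j)}},\qquad J_{il}\le\frac Cn\ln\frac{n}{1+|i-l|},
\]
the latter for $k\le n/10$. Hence $\epsilon\le C\sqrt{k/n}$, and Theorem~\ref{thm:count} applies for $k\le cn/\ln^2n$. In this range $D\le C(k/n)\ln(n/k)$.

The matrix $VV^\dagger=H/\tau$ is a projector with diagonal entries $\epsilon_j$. Its entries satisfy $|(VV^\dagger)_{jj'}|^2\le\epsilon_j\epsilon_{j'}\le(\epsilon_j^2+\epsilon_{j'}^2)/2$ and $\sum_{j'}|(VV^\dagger)_{jj'}|^2=\epsilon_j$. Therefore
\[
\Delta^2\le\sum_j\epsilon_j^3\le Ck^{5/2}n^{-3/2}.
\]

\emph{Lower bound on $\Delta$.} Let $k\ge Cn^{1/3}$ and $\ell=\Lambda\sqrt{n/k}$, with $\Lambda$ a large constant. Take a wave packet with a smooth envelope supported on an interval of length $\ell$ and with momentum $\pi/2$. Its port amplitudes form an eigenvector of the step matrix at $\theta=\pi/2$. For convenience we admit all integer $x$. This gives two decoupled copies of the array, each carrying half the packet up to $O(1/\ell)$.

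Up to an error of norm $O(1/\ell)$, the packet lies in one band. We differentiate the Fourier transform of this component after $n$ steps, and use $\Omega'(\theta)-\Omega'(\pi/2)=O((\theta-\pi/2)^2)$. Its root mean square distance from the ballistic position is found to be $O(\ell+n/\ell^2)$. This is an arbitrarily small fraction of $k$ if first $\Lambda$ and then $k/n^{1/3}$ are large enough. By Chebyshev's inequality, a packet aimed at the middle half of $A$ ends in $A$ with probability at least $1/2$, in either copy.

There are thus at least $ck/\ell$ disjoint input intervals $I$, each of $O(\ell)$ modes, on which the principal submatrix of $VV^\dagger$ has norm at least $1/2$. They satisfy $d_{ji}\le2k$ for $j\in I$ and $i\in A$. By the Cauchy--Schwarz inequality, each contributes at least $c/\ell^2$ to $\Delta^2$. Hence $\Delta^2\ge ck/\ell^3\ge ck^{5/2}n^{-3/2}$. Theorem~\ref{thm:state} now proves (b) for $k\le n$.

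\emph{Lower bound on $D$.} By translation and reflection symmetry, $g(d)=\sum_{j:\,d_{ji}\le d}|W_{ji}|^2$ does not depend on $i$. Apply the preceding construction to a block of $k'=\lfloor d/2\rfloor$ outputs, and sum the traces of the submatrices. This gives $k'g(d)\ge ck'\sqrt{k'/n}$. Together with (\ref{dispersive}), we obtain $g(d)\asymp\sqrt{d/n}$ for $Cn^{1/3}\le d\le n$.

Consequently there is a constant $\Lambda'$ such that $g(\Lambda'd)-g(d)\ge c\sqrt{d/n}$ whenever $C(k+n^{1/3})\le d\le n/\Lambda'$. For such $d$, the shell $\{j:d/2<d_j\le2\Lambda'd\}$ has $O(d)$ elements, and its $\epsilon_j$ sum to at least $ck\sqrt{d/n}$. It contributes at least $ck^2/n$ to $\sum_j\epsilon_j^2$. For $k\le cn/\ln^2n$ there are at least $c\ln(n/k)$ disjoint shells of this kind. Therefore
\[
D\ge\frac1k\sum_{i,l}J_{il}=\frac1k\sum_j\epsilon_j^2\ge c\,\frac kn\ln\frac nk ,
\]
and Theorem~\ref{thm:count} proves the first claim of (a).

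\emph{Large blocks.} For $k>n$, part (b) follows because a partial trace cannot increase the trace distance. By (\ref{twomode}), the total count in $A$ has mean $k$ and variance $2\sum_j\epsilon_j(1-\epsilon_j)$. This variance is $O(n)$, since only $O(n)$ inputs have $0<\epsilon_j<1$. Under $Q$ the total count is asymptotically normal with variance $2k$. The two laws are thus asymptotically disjoint when $k/n\to\infty$.
\end{proof}

\section{Conclusion}

The hierarchy of correlation functions found in Ref.~\cite{Mayer} can be controlled to all orders at once, with constants independent of the numbers of modes and particles. Under the hypothesis of Theorem~\ref{thm:count}, the higher orders change the distance from thermal statistics by at most a constant factor, so that a measurement of the two-mode correlations determines its size. In the quantum walk, the counts and the state thermalize on different scales. For $n^{3/5}\ll k\ll n/\ln^2n$ the counts are asymptotically independent and geometric, although the state stays a finite distance from the thermal one. The exponent $3/5$ is due to the wave fronts, where packets spread least.

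We have treated at most one boson per input. Theorem~\ref{thm:count} and the lower bounds on the trace distance also require unit filling. The constants are not optimized, so the bounds describe scaling and give no useful numbers for a few particles. Whether the logarithmic condition on $\epsilon$ can be removed, which would extend Theorem~\ref{thm:walk}(a) to all $k=o(n)$, remains open.

\begin{thebibliography}{99}

\bibitem{Aharonov} Y.~Aharonov, L.~Davidovich, and N.~Zagury, Phys. Rev. A {\bf 48}, 1687 (1993).

\bibitem{Ambainis} A.~Ambainis, E.~Bach, A.~Nayak, A.~Vishwanath, and J.~Watrous, Proc. STOC'01, 37 (2001).

\bibitem{Mayer} K.~Mayer, M.~C. Tichy, F.~Mintert, T.~Konrad, and A.~Buchleitner, Phys. Rev. A {\bf 83}, 062307 (2011); arXiv:1009.5241.

\bibitem{Walschaers} M.~Walschaers {\it et al.}, New J. Phys. {\bf 18}, 032001 (2016).

\bibitem{AA} S.~Aaronson and A.~Arkhipov, Theory Comput. {\bf 9}, 143 (2013).

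\bibitem{CH} C.~D. Cushen and R.~L. Hudson, J. Appl. Probab. {\bf 8}, 454 (1971).

\bibitem{Cramer} M.~Cramer, C.~M. Dawson, J.~Eisert, and T.~J. Osborne, Phys. Rev. Lett. {\bf 100}, 030602 (2008); M.~Cramer and J.~Eisert, New J. Phys. {\bf 12}, 055020 (2010).

\bibitem{Robbio} M.~Robbio, M.~G. Jabbour, L.~Novo, and N.~J. Cerf, arXiv:2404.11518.

\bibitem{Becker} S.~Becker, N.~Datta, L.~Lami, and C.~Rouz\'e, Commun. Math. Phys. {\bf 383}, 223 (2021).

\bibitem{Beigi} S.~Beigi, M.~M. Goodarzi, and H.~Mehrabi, arXiv:2410.21998.

\bibitem{GarciaPatron} R.~Garc\'ia-Patr\'on, J.~J. Renema, and V.~Shchesnovich, Quantum {\bf 3}, 169 (2019).

\bibitem{Lim} Y.~Lim, arXiv:2611.01434.

\bibitem{Angrisani} A.~Angrisani and H.~Mhiri, arXiv:2611.08444.

\bibitem{Shiraishi} N.~Shiraishi, arXiv:2612.33816.

\bibitem{T2} M.~Talagrand, Geom. Funct. Anal. {\bf 6}, 587 (1996); S.~G. Bobkov and F.~G\"otze, J. Funct. Anal. {\bf 163}, 1 (1999).

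\bibitem{Pisier} G.~Pisier, in {\it Probability and Analysis}, Lecture Notes in Math. {\bf 1206}, 167 (Springer, 1986).

\bibitem{MacMahon} P.~A. MacMahon, {\it Combinatory Analysis} (Cambridge University Press, 1915); see also U.~Chabaud, A.~Deshpande, and S.~Mehraban, arXiv:2208.00327.

\bibitem{chi} K.~Temme {\it et al.}, J. Math. Phys. {\bf 51}, 122201 (2010); R.~L. Frank and E.~H. Lieb, J. Math. Phys. {\bf 54}, 122201 (2013).

\bibitem{BCG} S.~G. Bobkov, G.~P. Chistyakov, and F.~G\"otze, Ann. Probab. {\bf 47}, 270 (2019).

\bibitem{BCG2} S.~G. Bobkov, G.~P. Chistyakov, and F.~G\"otze, Commun. Contemp. Math. {\bf 19}, 1650058 (2017).

\bibitem{Tropp} J.~A. Tropp, Found. Comput. Math. {\bf 12}, 389 (2012), Theorem 1.1.

\bibitem{Talagrand} M.~Talagrand, Publ. Math. IH\'ES {\bf 81}, 73 (1995), Theorem 4.1.1.

\bibitem{Stein} E.~M. Stein, {\it Harmonic Analysis} (Princeton University Press, 1993), Chap.~VIII.

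\end{thebibliography}
\end{document}
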